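\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Imag}{\operatorname{Im}}

\title{Rayleigh--Lamb modes and analytic continuation\\ for wave speed inversion from one dispersion curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a uniqueness theorem for the inversion of surface wave dispersion. The medium is an isotropic elastic layer whose parameters are Lipschitz functions of depth. It is a free plate, or rests on a rigid base, or rests on a half-space with a contrast of impedances. We show that an arbitrarily short arc of one subsonic dispersion curve determines the thickness of the layer and the distribution functions of both the shear and the pressure wave speeds. When the speeds increase with depth, the fundamental Rayleigh mode thus determines both profiles, the nature of the base and the speeds of the half-space. The density and the Poisson ratio need not be known, and no smallness is assumed. The proof continues the measured curve to complex frequencies, where it reaches modes of arbitrarily high order, and reads the medium from the asymptotics of these modes.
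\end{abstract}

\section{Introduction}

This article concerns the recovery of a stratified elastic medium from the dependence on frequency of the phase velocity of one guided wave. The method has been used for the Earth's crust since the 1960s \cite{dorman}, and it is routine in soil investigation \cite{xia} and in the testing of graded plates. Often only the fundamental Rayleigh mode is measured, on a limited band. One then fits a shear speed profile, usually after fixing the Poisson ratio and the density. We ask whether exact data of this kind determine the profile. To our knowledge, this question has remained open.

For Love waves, which obey a scalar equation, the question goes back to Gerver and Kazhdan \cite{gerver}, who found that uniqueness can fail for general profiles. The positive results that we know for the elastic system use much richer data. In \cite{beals,dehoop2}, the Lam\'e parameters are obtained from boundary responses or spectral data at two frequencies, which contain amplitudes as well as wavenumbers. The closest work is that of de Hoop, Iantchenko, van der Hilst and Zhai \cite{dehoop3}, which builds on \cite{colin}. They recover a smooth shear speed, under generic conditions that allow low velocity zones, from the semiclassical spectrum. This requires infinitely many overtones at unbounded frequencies and, for Rayleigh waves, a prescribed Poisson ratio. Love waves in a stack of homogeneous layers are treated in \cite{dehoop1}, also with the help of the overtones.

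One motivation is the study of homogeneous plates by Bonnetier, Niclas and Seppecher \cite{bns}. They show that one incident Lamb mode, swept in frequency, carries enough information to reconstruct an unknown function, in their case a small shape defect. Their analysis rests on the $X/Y$ formulation of \cite{pagneux} and its bi-orthogonality relation, on the asymptotics of high order modes, and on a description of the critical frequencies at which different branches of modes meet. We keep the use of a single mode and the picture of meeting branches, in a problem that they do not consider. Our system in the depth variable has a similar $X/Y$ form. Since branches meet, the analytic continuation of one mode contains others. The high order modes reached in this way carry the information on the wave speeds.

Theorem \ref{th1} states that two media sharing an arc of a subsonic dispersion curve have the same thickness and the same distributions of shear and pressure speeds. Theorem \ref{th2} deduces that monotone speed profiles, and the base below them, are uniquely determined. One curve therefore gives two unknown functions, whatever the density. These are uniqueness results, and we claim no stability.

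Several ingredients are classical. The first order system in depth and the recovery of a monotone speed from its vertical travel time can be found in \cite{aki}, and the use of $2\times2$ minors comes from \cite{dunkin}. Viewing different eigenvalues as sheets of one analytic function goes back at least to \cite{bender}, and studying a spectral variety at infinity is the method of \cite{knorrer}. The asymptotic lines in Proposition \ref{rigid} are the tentacles of an amoeba \cite{gkz}.

Section 2 describes the guided modes and the high frequency behavior of the dispersion relation. Section 3 shows that a subsonic curve is transcendental and follows it to infinity. Section 4 contains the uniqueness theorems.

\section{Forward problem in a stratified 2D waveguide}

\subsection{Guided modes and $X/Y$ formulation}

We work in plane strain, with horizontal variable $x$ and depth $z$.

\begin{defi}\label{medium}
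A \emph{medium} consists of a thickness $H>0$, of Lipschitz functions $\rho,\lambda,\mu$ on $[0,H]$ such that $\rho,\mu,\lambda+\mu>0$, and of a base. The wave speeds are
\[
c_S=\sqrt{\mu/\rho}\;<\;c_P=\sqrt{(\lambda+2\mu)/\rho}.
\]
The surface $z=0$ is traction free. The base $z=H$ is either traction free, or clamped, or welded to a homogeneous half-space $z>H$. The parameters of the half-space carry a hat. They satisfy the same inequalities, and
\begin{equation}\label{contrast}
\wh\rho\,\wh c_S\neq(\rho c_S)(H),\qquad \wh\rho\,\wh c_P\neq(\rho c_P)(H).
\end{equation}
We write $c_{\min}$ for the least shear speed and $c_{\max}$ for the largest pressure speed, half-space included.
\end{defi}

A pair $(\omega,k)$ of positive numbers is a \emph{guided mode} if the equations of elasticity have a non-zero solution $(u(z),v(z))e^{i(kx-\omega t)}$ with $(u,v)\in \mathrm H^1$. Equivalently, $\omega^2$ is an eigenvalue of the self-adjoint operator on $\mathrm L^2(\rho\dd z)$ defined by the form
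\[
\int (\lambda+\mu)|iku+v'|^2+\mu|iku-v'|^2+\mu|u'+ikv|^2\dd z .
\]

\begin{defi}
A \emph{subsonic curve} is a real analytic function $k\mapsto\omega(k)$ on an interval $(k_0,\infty)$ such that every $(\omega(k),k)$ is a guided mode and $\limsup_{k\to\infty}\omega(k)/k<c_{\min}$.
\end{defi}

Proposition \ref{surface} will show that the fundamental mode provides such a curve when the shear speed is least at the surface.

From now on $\omega\neq0$ and $k$ may be complex, and $p=k/\omega$ is the horizontal slowness. Write the stresses as $\sigma_{xz}=i\omega s$ and $\sigma_{zz}=i\omega r$, and set $X=(u,r)$, $Y=(s,v)$. Hooke's law and the equations of motion become
\begin{equation}\label{XY}
X'=i\omega BY,\qquad Y'=i\omega CX,
\end{equation}
\[
B=\begin{pmatrix}1/\mu&-p\\-p&\rho\end{pmatrix},\qquad
C=\frac1{\lambda+2\mu}\begin{pmatrix}\rho(\lambda+2\mu)-4\mu(\lambda+\mu)p^2&-\lambda p\\-\lambda p&1\end{pmatrix}.
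\]
Let $g=\rho-2\mu p^2$ and $\eta_j^2=c_j^{-2}-p^2$ for $j\in\{P,S\}$, and define
\[
e_P=(p,g),\qquad f_P=(2\mu p,1),\qquad e_S=(1,-2\mu p),\qquad f_S=(g,-p).
\]
With the bilinear product of $\C^2$, a direct computation gives
\begin{equation}\label{biorth}
Bf_P=e_P,\quad Ce_P=\eta_P^2f_P,\quad Bf_S=\eta_S^2e_S,\quad Ce_S=f_S,\quad e_i\cdot f_j=\rho\,\delta_{ij}.
\end{equation}
The matrix of \eqref{XY} therefore has the eigenvalues $\pm i\omega\eta_P$ and $\pm i\omega\eta_S$, with eigenvectors
\[
P^\pm=(\rho\eta_P)^{-1/2}(e_P,\pm\eta_Pf_P),\qquad S^\pm=(\rho\eta_S)^{-1/2}(\eta_Se_S,\pm f_S).
\]
For $\eps,\eps'=\pm1$, the plane spanned by $P^\eps$ and $S^{\eps'}$ is the graph $Y=W(\eps\eta_P,\eps'\eta_S)X$, where
\begin{equation}\label{W}
W(a,b)=\rho^{-1}\big(a\,f_Pf_P^{T}+b^{-1}f_Sf_S^{T}\big),\qquad \det W(a,b)=a/b .
\end{equation}

The boundary conditions are described by planes of $\C^4$. At the surface, $L_0=\{s=r=0\}$. At the base, $L_H$ is $\{s=r=0\}$, or $\{u=v=0\}$, or the span of $(\wh e_P,\wh\eta_P\wh f_P)$ and $(\wh\eta_S\wh e_S,\wh f_S)$. In the last case $L_H$ is the graph of $\wh W=\wh W(\wh\eta_P,\wh\eta_S)$, and there are four \emph{determinations}, one for each choice of the square roots $\wh\eta_P,\wh\eta_S$. In the first two cases there is only one determination.

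Let $D(\omega,k)$ be the determinant formed by the values at $z=H$ of the two solutions of \eqref{XY} that start from a fixed basis of $L_0$, and by the basis of $L_H$. At a guided mode, $D$ vanishes for some determination. The product of $D$ over all determinations involves the $\wh\eta_j$ only through their squares. Moreover, the system for $(u,v,\sigma_{xz},\sigma_{zz})$ is polynomial in $(\omega,k)$. For $N$ large enough,
\[
E(\omega,k)=\omega^N\prod_{\text{determinations}}D(\omega,k)
\]
is therefore an entire function on $\C^2$ which vanishes at all guided modes.

\subsection{High frequency behavior of the dispersion relation}

Fix a real $p_0$ in $[0,1/c_{\max})$ or in $(1/c_{\min},\infty)$. For $p$ near $p_0$, we choose $\eta_j(z,p)$ analytic in $p$, with $\eta_j(z,p_0)$ in $\R_+$ in the first case and in $i\R_+$ in the second. The four eigenvalues are then distinct, and the matrix $T(z,p)$ with columns $P^+,P^-,S^+,S^-$ is invertible, Lipschitz in $z$ and analytic in $p$. Define
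\[
\tau_j(p)=\int_0^H\eta_j(z,p)\dd z,\qquad \ell_j(\omega,k)=\tau_j(p_0)\,\omega+\tau_j'(p_0)\,(k-p_0\omega).
\]

Consider the skew form $\Omega\big((X,Y),(\wt X,\wt Y)\big)=X\cdot\wt Y-\wt X\cdot Y$. By \eqref{biorth}, we have $\Omega(P^+,P^-)=\Omega(S^+,S^-)=-2$ and $\Omega(P^\eps,S^{\eps'})=0$. Since $\Omega$ vanishes on $L_0$, the exterior product of the basis of $L_0$ has the form
\[
\sum_{\eps,\eps'}m_{\eps\eps'}\,P^\eps\wedge S^{\eps'}+m_0\,(P^+\wedge P^--S^+\wedge S^-),
\]
where the waves are taken at $z=0$. We define the coordinates $n_{\eps\eps'},n_0$ of $L_H$ in the same way, with the waves at $z=H$. At $p=p_0$, and with $J=\det T(H,p_0)\ne0$, set
\begin{equation}\label{F}
F(\varphi,\psi)=\sum_{\eps,\eps'}a_{\eps\eps'}e^{i(\eps\varphi+\eps'\psi)}+a_0,\qquad
a_{\eps\eps'}=-\eps\eps'J\,m_{\eps\eps'}\,n_{-\eps,-\eps'},\qquad a_0=-2Jm_0n_0 .
\end{equation}

\begin{prop}\label{wkb}
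Fix $R>0$ and a determination. As $|\omega|\to\infty$ in the set $\{(\omega,k)\in\C^2:|k-p_0\omega|\le R\}$,
\[
D(\omega,k)=F\big(\ell_P(\omega,k),\ell_S(\omega,k)\big)+o\Big(e^{|\Imag(\omega(\tau_P+\tau_S)(p_0))|}\Big).
\]
\end{prop}

\begin{proof}
Here $p=p_0+O(1/|\omega|)$. Writing $(X,Y)=Tw$ turns \eqref{XY} into
\begin{equation}\label{diag}
w'=(i\omega\Delta-T^{-1}T')\,w,\qquad \Delta=\operatorname{diag}(\eta_P,-\eta_P,\eta_S,-\eta_S).
\end{equation}
The diagonal of $T^{-1}T'$ vanishes. Indeed, $P^\pm=(e,\pm f)$ with $e\cdot f=1$, so $\Omega(\partial_zP^\pm,P^\mp)=\mp(e\cdot f)'=0$, and the same holds for $S^\pm$.

The exterior product $M$ of the two solutions issued from $L_0$ thus solves $M'=(i\omega\Delta_2+K)M$. The matrix $\Delta_2$ is diagonal, with entries $\pm\eta_P\pm\eta_S,0,0$. The matrix $K$ is bounded, and it only couples pairs of waves having exactly one wave in common. For two such pairs, the entries of $\Delta_2$ differ by a quantity bounded away from zero.

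Let $\Phi(z,y)$ be the propagator of $i\omega\Delta_2$ from $y$ to $z\geq y$, and let
\[
G(z,y)=\exp\Big|\Imag\Big(\omega\int_y^z(\eta_P+\eta_S)(\cdot,p_0)\Big)\Big| .
\]
All the $\eta_j(z,p_0)$ lie on one ray, and $\omega(p-p_0)$ is bounded. Hence $G(z,y)G(y,0)=G(z,0)$ and $\|\Phi(z,y)\|=O(G(z,y))$. We claim that, uniformly in $z$,
\[
\int_0^z\Phi(z,y)K(y)\Phi(y,0)\dd y=o(G(z,0)).
\]
If $K$ is replaced by a $\mathcal C^1$ matrix with the same zero entries, an integration by parts gives $O(G(z,0)/|\omega|)$. The claim follows by approximating $K(\cdot,p_0)$ in $\mathrm L^1$, since $K(\cdot,p)\to K(\cdot,p_0)$.

Duhamel's formula and Gronwall's lemma now give $M(H)=\Phi(H,0)M(0)+o(G(H,0))$. It remains to take the exterior product with the basis of $L_H$, and to use $\omega\tau_j(p)=\ell_j(\omega,k)+O(1/|\omega|)$.
\end{proof}

The coefficient $a_0$ accounts for the conversion between pressure and shear waves. The next statement is the only place where \eqref{contrast} is used.

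\begin{prop}\label{coef}
\begin{itemize}
\item[(i)] There is $p_*>0$ such that, for $0<p_0<p_*$ and every determination, the five coefficients of $F$ are non-zero and the real linear forms $\ell_P,\ell_S$ are independent.
\item[(ii)] If $p_0>1/c_{\min}$, with $\wh\eta_P,\wh\eta_S\in i\R_+$ in the case of a half-space, then at least one coefficient of $F$ is non-zero.
\end{itemize}
\end{prop}

\begin{proof}
We write $p$ for $p_0$. The coordinate $m_{\eps\eps'}$ vanishes exactly when $L_0$ contains a non-zero combination of $P^{-\eps}$ and $S^{-\eps'}$. The coordinate $m_0$ vanishes exactly when $L_0$ contains a non-zero combination of $P^+$ and $P^-$. The same holds for $L_H$. Up to non-zero factors, the coordinates are therefore as follows:
\[
\begin{array}{l|l|l}
\text{face}&\text{index }\eps\eps'&\text{index }0\\ \hline
\text{free}&g^2+4\eps\eps'\mu^2p^2\eta_P\eta_S&p\,g\\
\text{clamped}&p^2+\eps\eps'\eta_P\eta_S&p\\
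\text{half-space}&\det\big(\wh W-W(-\eps\eta_P,-\eps'\eta_S)\big)&e_S\cdot\wh We_P
\end{array}
\]

{\it Step 1: proof of (i).} The entries of the table are analytic near $p=0$, so it suffices to check that none of them vanishes identically. This is clear in the first two rows. At $p=0$ we have $\wh W=\operatorname{diag}(\pm\wh\rho\,\wh c_S,\pm1/(\wh\rho\,\wh c_P))$, and similarly for $W$, so the determinant in the last row is non-zero by \eqref{contrast}. With $d=2(\wh\mu-\mu(H))$ and $\rho=\rho(H)$, we find
\[
e_S\cdot\wh We_P=\frac{p}{\wh\rho\,\wh\eta_S}\Big[d(\rho+dp^2)\,\wh\eta_P\wh\eta_S+(\wh\rho-\rho-dp^2)(\wh\rho-dp^2)\Big].
\]
The product $\wh\eta_P\wh\eta_S$ is not a rational function of $p$, because its square has simple roots. The bracket can thus vanish identically only if $d=0$ and $\wh\rho=\rho$, which \eqref{contrast} excludes.

Finally, $\tau_j'(p)/\tau_j(p)=-p\int c_j\big/\int c_j^{-1}+O(p^3)$. Since $c_P>c_S$, these two quantities differ for small $p>0$. Hence $\ell_P$ and $\ell_S$ are independent.

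{\it Step 2: proof of (ii).} Now $\eta_P\eta_S<0$ and $g<0$. The table shows that $m_{+-}$, $m_{-+}$ and $m_0$ are non-zero. For a free or clamped base, it also shows that $n_{-+}\ne0$, and we are done.

For a half-space, suppose that all the coefficients of $F$ vanish. Then $n_{+-}=n_{-+}=n_0=0$. The bivector $n_{++}P^+\wedge S^++n_{--}P^-\wedge S^-$ is decomposable only if one of its terms is zero, so $\wh W=\pm W$, where $W=W(\eta_P,\eta_S)$ at $z=H$. Write $\eta_j=ip\nu_j$, with $0<\nu_S<\nu_P<1$, and let $q=\nu_P/\nu_S>1$. From \eqref{W} and $\mu p^2=\rho/(1-\nu_S^2)$, we get
\[
\det W=q,\qquad W_{22}=-ip\,\frac{1-\nu_P\nu_S}{\rho\,\nu_S},\qquad W_{12}=i\Big(\frac{2(q-1)\nu_S}{1-\nu_S^2}-\frac1{\nu_S}\Big).
\]
The same formulas hold for $\wh W$. The sign of $iW_{22}$ forces $\wh W=W$, and then $\wh q=q$. Since $W_{12}/i$ is strictly increasing in $\nu_S$, we obtain $\wh\nu_S=\nu_S$ and $\wh\nu_P=\nu_P$. The entry $W_{22}$ gives $\wh\rho=\rho(H)$. The two materials coincide, which contradicts \eqref{contrast}.
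\end{proof}

\subsection{Subsonic curves}

Let $c_R$ be the Rayleigh speed of the homogeneous half-space made of the material at $z=0$. We recall that $c_R<c_S(0)$.

\begin{prop}\label{surface}
\begin{itemize}
\item[(i)] Every subsonic curve satisfies $\omega(k)=c_0k+O(1)$ as $k\to+\infty$, for some $c_0\in(0,c_{\min})$.
\item[(ii)] Assume that $c_R<c_{\min}$, which is the case if $c_S(0)=c_{\min}$. For large $k$, the lowest frequency of a guided mode is then the minimum of finitely many subsonic curves.
\end{itemize}
\end{prop}

\begin{proof}
Freeze the coefficients of the layer at one of its two faces and extend them to a half-line. Keep the condition on this face, and the half-space behind it if there is one. At wavenumber $1$, this defines two self-adjoint operators with piecewise constant coefficients. Their essential spectra lie in $[c_{\min}^2,\infty)$. The set $Z$ of the numbers $c\in(0,c_{\min})$ such that $c^2$ is an eigenvalue of one of them can therefore only accumulate at $c_{\min}$.

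Fix $c_*<c_{\min}$. We claim that any guided mode $(ck,k)$ with $c\le c_*$ and $k$ large satisfies
\begin{equation}\label{dist}
\operatorname{dist}(c,Z)=O(1/k).
\end{equation}
Korn's inequality, applied on intervals of length about $1/k$, bounds $c$ from below. Thus $p=1/c$ stays in a compact subset of $(1/c_{\min},\infty)$. In \eqref{diag}, the matrix $i\omega\Delta$ is real, with two entries below $-\delta k$ and two above $\delta k$, for some $\delta>0$. Call $w_-$ and $w_+$ the corresponding components of the mode, normalized by $\sup_{[0,H]}|w|=1$. Duhamel's formula gives
\[
|w_-(z)|\le e^{-\delta kz}|w_-(0)|+O(1/k),\qquad |w_+(z)|\le e^{-\delta k(H-z)}|w_+(H)|+O(1/k).
\]
Hence $w_+(0)$ and $w_-(H)$ are $O(1/k)$, while one of $|w_-(0)|$ and $|w_+(H)|$ exceeds $1/3$. At the corresponding face, discard the component of size $O(1/k)$ and rescale the depth by $k$. We get a decaying solution of the frozen equations, of norm bounded below, which satisfies the face conditions up to $O(1/k)$. After a correction of size $O(1/k)$, it is an approximate eigenfunction of the frozen operator for the value $c^2$. Self-adjointness gives \eqref{dist}. Since $\omega(k)/k$ is continuous and $Z$ is discrete, (i) follows.

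For (ii), choose $c_*\in(c_R,c_{\min})\setminus Z$. A truncated Rayleigh wave, used as a test function, shows that there is an eigenvalue below $c_*^2k^2$ for large $k$. By \eqref{dist}, no eigenvalue equals $c_*^2k^2$ for large $k$. The eigenvalues below this level thus form an isolated finite group. By analytic perturbation theory for self-adjoint families \cite[Chapter VII]{kato}, they are given by finitely many real analytic functions of $k$.
\end{proof}

\section{Analytic continuation of a dispersion curve}

Propositions \ref{wkb} and \ref{coef} show that $E$ is not identically zero. The graph of a subsonic curve is therefore contained in an irreducible component $V$ of the complex curve $\{E=0\}\subset\C^2$. An entire function that vanishes on a non-discrete subset of this graph vanishes on all of $V$. The set $V$ is what one reaches from the measured mode by turning around critical points, real or complex. We shall not need to locate these points.

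\begin{prop}\label{transc}
The component $V$ containing a subsonic curve is not an algebraic curve.
\end{prop}

\begin{proof}
Suppose that it is. For large $k$, the function $\omega(k)$ is then the sum of a convergent Puiseux series. By Proposition \ref{surface}, this series reads $\omega=c_0k+b+o(1)$ for some constant $b$. Let $p_0=1/c_0>1/c_{\min}$. For large real $k$ we have $D(\omega(k),k)=0$, with the determination of Proposition \ref{coef} (ii), which is analytic in $p$ near $p_0$. This identity persists when the series is continued to $k=i\kappa$, with $\kappa\to+\infty$.

Along this path, $k-p_0\omega$ converges. Since $\tau_j(p_0)\in i\R_+$, there are constants $b_j$ such that
\[
\ell_j(\omega,k)=-\kappa\,c_0|\tau_j(p_0)|+b_j+o(1).
\]
The exponential in the remainder of Proposition \ref{wkb} stays bounded, and we obtain
\[
F\big(-\kappa c_0|\tau_P|+b_P,\,-\kappa c_0|\tau_S|+b_S\big)\longrightarrow0\qquad(\kappa\to+\infty).
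\]
Here $|\tau_P|>|\tau_S|>0$, so the left side is an exponential sum in $\kappa$ with five distinct real frequencies. It can tend to zero only if all its coefficients vanish. This contradicts Proposition \ref{coef} (ii).
\end{proof}

\begin{rem}
Algebraic components do exist. If $\lambda=0$ and $c_P$ is constant, the displacement $(u,v)=(1,0)$ is a mode of the free plate on the line $\omega=c_Pk$, whatever the thickness. The theorems below therefore cannot hold for an arbitrary dispersion curve.
\end{rem}

We next use the extension theorem of Thullen, Remmert and Stein \cite{thullen,remmert}, see also \cite{chirka}, in the following form. \emph{Let $\Sigma$ be a point or an irreducible analytic curve in a complex surface $\mathcal X$, and let $A$ be an analytic subset of $\mathcal X\setminus\Sigma$ of pure dimension one. If $\Sigma$ is a curve, assume that at least one of its points is not in $\overline A$. Then $\overline A$ is analytic in $\mathcal X$.}

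\begin{prop}\label{slab}
Let $V\subset\C^2$ be an irreducible analytic curve that is not algebraic. For every real $p_0$, with at most one exception, the set $V\cap\{|k-p_0\omega|\le1\}$ is unbounded.
\end{prop}

\begin{proof}
Suppose that it is bounded for two values $p_1\ne p_2$. Use $b_i=k-p_i\omega$ as coordinates on $\C^2\subset\PP^1\times\PP^1$. The closure of $V$ in $\C\times\PP^1$ misses the point $(0,\infty)$ of the curve $\C\times\{\infty\}$, so it is analytic. For the same reason, its closure in $\PP^1\times\C$ is analytic. Thus $\overline V$ is analytic away from the point $(\infty,\infty)$, hence on all of $\PP^1\times\PP^1$. By Chow's theorem, $V$ is algebraic, a contradiction.
\end{proof}

\section{Reconstruction of the wave speeds from multi-frequency measurements}

\subsection{Common zeros of two exponential sums}

In the sets of Proposition \ref{slab}, the dispersion relation is asymptotic to $F=0$. We show that a single component of this limit curve determines the two phases.

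\begin{prop}\label{rigid}
Let $F$ and $\wt F$ be exponential sums as in \eqref{F}, each with five non-zero coefficients. Let
\[
(\wt\varphi,\wt\psi)=A(\varphi,\psi)+\gamma,
\]
where $A$ is a real invertible matrix and $\gamma\in\C^2$. Assume that $F(\varphi,\psi)$ and $\wt F(\wt\varphi,\wt\psi)$ both vanish on an irreducible analytic curve $\Gamma\subset\C^2$. Then $A$ is a signed permutation matrix. If moreover $A=I$ and $\gamma=0$, then $\wt F$ is a constant multiple of $F$.
\end{prop}

\begin{proof}
{\it Step 1: irreducibility.} In the variables $\alpha=e^{i(\varphi+\psi)}$ and $\beta=e^{i(\varphi-\psi)}$, the function $F$ is the Laurent polynomial
\[
a_{++}\alpha+a_{--}\alpha^{-1}+a_{+-}\beta+a_{-+}\beta^{-1}+a_0 .
\]
Its Newton polygon has vertices $(\pm1,0)$ and $(0,\pm1)$, and primitive edges. Its only non-trivial decomposition as a sum of lattice polygons is into two primitive segments. A factorization would thus be a product of two binomials, and such a product has only the four vertex terms. Since $a_0\ne0$, the polynomial is irreducible. It defines an irreducible curve $\mathcal C\subset(\C^*)^2$, whose regular part is connected.

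The map $(\varphi,\psi)\mapsto(\alpha,\beta)$ is a covering, and $\Gamma$ is a component of the preimage of $\mathcal C$. Hence every path in the regular part of $\mathcal C$ has a lift in $\Gamma$. If $A=I$ and $\gamma=0$, it follows that $F$ and $\wt F$ define the same curve $\mathcal C$. They are irreducible and have the same polygon, so they are proportional.

{\it Step 2: asymptotic lines.} With $\zeta=e^{-i\psi}$, the equation $F=0$ reads
\begin{equation}\label{tent}
\big(a_{++}e^{i\varphi}+a_{-+}e^{-i\varphi}\big)+a_0\,\zeta+\big(a_{+-}e^{i\varphi}+a_{--}e^{-i\varphi}\big)\zeta^2=0 .
\end{equation}
The first bracket has zeros, all of them simple. For small $\zeta$, the implicit function theorem gives a solution $\varphi=\varphi_*+b\,\zeta+O(\zeta^2)$, with $b\ne0$ because $a_0\neq0$. Two lifts of the same path differ by a translation. By Step 1, $\Gamma$ therefore contains a path on which
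\[
\psi=\psi_*-it,\qquad |\varphi-\varphi_\infty|\asymp e^{-t},\qquad t\to+\infty,
\]
for some constants $\psi_*$ and $\varphi_\infty$.

On this path, $\Imag\wt\varphi=-A_{12}t+O(1)$ and $\Imag\wt\psi=-A_{22}t+O(1)$. If $A_{12}$ and $A_{22}$ were both non-zero, one term of $\wt F$ would dominate the others, and $\wt F$ could not vanish. After exchanging $\wt\varphi$ and $\wt\psi$ if necessary, we may assume that $A_{12}=0$. Then $A_{11}A_{22}\ne0$, and $\wt\varphi$ converges to a limit $\wt\varphi_\infty$ with $|\wt\varphi-\wt\varphi_\infty|\asymp e^{-t}$.

Now write $\wt F=0$ as in \eqref{tent}, with $\wt\zeta=e^{\mp i\wt\psi}$ and the sign chosen so that $\wt\zeta\to0$. The limit $\wt\varphi_\infty$ is a simple zero of the first bracket. Since $\wt a_0\ne0$, we get
\[
|\wt\varphi-\wt\varphi_\infty|\asymp|\wt\zeta|\asymp e^{-|A_{22}|t}.
\]
Hence $|A_{22}|=1$, and the second column of $A$ is a basis vector up to sign. Exchanging the roles of $\varphi$ and $\psi$ gives the same for the first column. As $A$ is invertible, it is a signed permutation matrix.
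\end{proof}

\subsection{Uniqueness of the profiles}

We compare two media in the sense of Definition \ref{medium}, and mark the second one with a tilde. Their bases need not be of the same type, and we do not need to know which mode of the second medium matches the data.

\begin{theorem}\label{th1}
Let $\omega(k)$, $k>k_0$, be a subsonic curve of the first medium. Assume that $(\omega(k),k)$ is a guided mode of the second medium for all $k$ in a set having an accumulation point in $(k_0,\infty)$. Then $H=\wt H$ and, for $j\in\{P,S\}$ and every $c>0$,
\[
\big|\{z\in(0,H):c_j(z)\le c\}\big|=\big|\{z\in(0,H):\wt c_j(z)\le c\}\big| .
\]
\end{theorem}

\begin{proof}
{\it Step 1: a common curve.} Let $V$ be the component of Section 3. The function $\wt E$ vanishes on a non-discrete part of the subsonic curve, so both $E$ and $\wt E$ vanish on $V$. Take $p_*$ as in Proposition \ref{coef} (i), for both media. By Propositions \ref{transc} and \ref{slab}, for every $p_0\in(0,p_*)$ with at most one exception, there are points
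\[
(\omega_n,k_n)\in V,\qquad |k_n-p_0\omega_n|\le1,\qquad |\omega_n|\to\infty .
\]
Fix such a $p_0$. We have $\Imag\ell_j(\omega_n,k_n)=\tau_j(p_0)\Imag\omega_n+O(1)$, with $\tau_j(p_0)>0$. Suppose that $|\Imag\omega_n|\to\infty$ along a subsequence. For each determination, the term with coefficient $a_{++}$ or $a_{--}$ would dominate the other terms and the remainder in Proposition \ref{wkb}. This contradicts $E(\omega_n,k_n)=0$. So $\Imag\omega_n$ is bounded.

{\it Step 2: passage to the limit.} After extraction, the four sequences $e^{i\ell_j(\omega_n,k_n)}$ and $e^{i\wt\ell_j(\omega_n,k_n)}$ converge to non-zero limits. Choose logarithms of these limits. For $\xi\in\C^2$, Proposition \ref{wkb} gives
\[
D\big((\omega_n,k_n)+\xi\big)\longrightarrow F(\varphi,\psi),\qquad \varphi=\varphi_0+\ell_P(\xi),\quad\psi=\psi_0+\ell_S(\xi),
\]
locally uniformly and for each determination. Likewise $\wt D\to\wt F(\wt\varphi,\wt\psi)$. Both $(\varphi,\psi)$ and $(\wt\varphi,\wt\psi)$ are affine coordinates on $\C^2$. They are related as in Proposition \ref{rigid}, with the real matrix $A$ defined by
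\begin{equation}\label{A}
(\wt\ell_P,\wt\ell_S)=A\,(\ell_P,\ell_S).
\end{equation}

The curve $V-(\omega_n,k_n)$ passes through the origin. It meets every sphere centered there, since $\C^2$ contains no compact analytic curve. Letting $n\to\infty$, we find on every such sphere a common zero of $\prod F$ and $\prod\wt F$, the products being taken over the determinations. The common zero set of these two entire functions is not discrete, so it contains an irreducible curve $\Gamma$. One factor $F$ and one factor $\wt F$ vanish on $\Gamma$.

{\it Step 3: identification.} By Proposition \ref{rigid}, $A$ is a signed permutation matrix. Evaluating \eqref{A} at $(\omega,k)=(1,p_0)$ gives $(\wt\tau_P,\wt\tau_S)=A(\tau_P,\tau_S)$ at $p_0$. Since $0<\tau_P<\tau_S$ and $0<\wt\tau_P<\wt\tau_S$, we have $A=I$. Thus $\tau_j=\wt\tau_j$ on $(0,p_*)$. For small $p$,
\[
\tau_j(p)=\sum_{n\ge0}\binom{1/2}{n}(-p^2)^n\int_0^Hc_j(z)^{2n-1}\dd z .
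\]
It follows that $\int_0^H h(c_j)\dd z=\int_0^{\wt H}h(\wt c_j)\dd z$ whenever $h(c)=c^{-1}Q(c^2)$ with $Q$ a polynomial. By the Weierstrass theorem, the same holds for every continuous $h$ on $(0,\infty)$. This is the equality of the distributions, and $h=1$ gives $H=\wt H$.
\end{proof}

\begin{theorem}\label{th2}
Under the hypotheses of Theorem \ref{th1}, assume that $c_S,c_P,\wt c_S,\wt c_P$ are non-decreasing functions of depth in the layers. Then
\[
H=\wt H,\qquad c_S=\wt c_S,\qquad c_P=\wt c_P\quad\text{on }[0,H],
\]
and the two bases are of the same type. If they are half-spaces, these have the same speeds $\wh c_S,\wh c_P$ and the same density ratio $\wh\rho/\rho(H)$.
\end{theorem}

\begin{proof}
Two continuous non-decreasing functions on $[0,H]$ with the same distribution are equal. It remains to identify the base. Multiplying $\rho,\lambda,\mu$ by a constant throughout the second medium does not change its guided modes, so we may assume that $\wt\rho(H)=\rho(H)$. Then $\wt T(H,p)=T(H,p)$.

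We now know that $\wt\ell_j=\ell_j$. In Step 2 above, we can therefore take $(\wt\varphi,\wt\psi)=(\varphi,\psi)$. By the last assertion of Proposition \ref{rigid}, $F$ and $\wt F$ are proportional for suitable determinations. The coordinates $(m_{\eps\eps'},m_0)$ are non-zero. Up to a common factor, they depend only on $p_0$ and on the speeds at $z=0$, because a change of $\rho(0)$ at fixed speeds only rescales the stresses and preserves $L_0$. By \eqref{F}, the coordinates $(n_{\eps\eps'},n_0)$ of the two bases are thus proportional. In other words, $L_H=\wt L_H$ for infinitely many $p_0$, each time for suitable determinations.

The free and the clamped planes are distinct, and neither is a graph over $X$. So the bases are of the same type. For half-spaces, the two matrices $\wh W$ coincide. By \eqref{W}, the rational function
\[
(\det\wh W)^2=\frac{\wh c_P^{\,-2}-p^2}{\wh c_S^{\,-2}-p^2}
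\]
is the same for both media, which determines $\wh c_P$ and $\wh c_S$. The value of $\det\wh W$ then fixes the pair $(\wh\eta_P,\wh\eta_S)$ up to a common sign. Finally, $\wh W_{22}=(\wh\eta_P+p^2/\wh\eta_S)/\wh\rho$ is non-zero for small $p$, and determines $\wh\rho$.
\end{proof}

\begin{rem}
Consider the media of Definition \ref{medium} whose speeds are non-decreasing with depth, half-space included. By Proposition \ref{surface} (ii), their fundamental mode coincides with a subsonic curve on some interval. Two such media with the same fundamental dispersion curve therefore have the same speeds at every depth. If the density is known, or is a known function of the speeds, they have the same Lam\'e parameters. Some restriction like monotonicity is needed, since turning a free plate upside down preserves all its modes.
\end{rem}

\begin{rem}
The coupling of pressure and shear waves is essential. For horizontally polarized shear waves, every mode of a free plate is also a mode of the plate of double thickness obtained by reflection, so the scalar analogue of Theorem \ref{th1} is false. In our proof, the conversion coefficient $a_0$ is what fixes the thickness.
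\end{rem}

We end with the limits of these results. Theorem \ref{th1} does not recover the order in depth of the values of a non-monotone profile, nor the density inside the layer. We have not treated interfaces inside the layer, or a layer that joins the half-space without the contrast \eqref{contrast}. Finally, the argument relies on analytic continuation and gives no error estimate. It shows that, for monotone profiles in this class, the ambiguity met in practice comes from noise and finite sampling, since the exact curve determines the speeds.

\end{document}
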